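\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ue}{\underline\epsilon}
\newcommand{\Ppt}{P_{\mathrm{pt}}}
\newcommand{\Pst}{P_{\mathrm{st}}}
\DeclareMathOperator{\gap}{Gap}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dist}{dist}

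\begin{document}

\title[Sharp spectral gaps for parallel tempering]
{Sharp spectral gaps for parallel tempering on multimodal Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constant factors, the spectral gap of parallel tempering with Metropolis random walks for a Gibbs measure on $\T^d$ at a low temperature $\epsilon$. For harmonically spaced temperatures $\epsilon_k$ and steps of size $\epsilon_k^2$, Son proved a lower bound of order $\epsilon^{11}$. We find the true order for this chain in every dimension. It lies between $\epsilon^4$ and $\epsilon^3$, and equals $\epsilon^4$ when $d\ge7$. We then prove that geometrically spaced temperatures and steps of size $\sqrt{\epsilon_k}$ give a gap of order at least $\log^{-3}(1/\epsilon)$, and that no choice of temperatures and step sizes does better when there are two or more global minimizers. Only the set of global minimizers has to be nondegenerate, and it may be a manifold. The proofs replace mixing within basins of attraction by a coupling that carries one replica to the highest temperature while the hotter replicas are averaged out.
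\end{abstract}

\maketitle

\section{Introduction}

This paper gives matching upper and lower bounds on the spectral gap of parallel tempering at low temperature. Section~\ref{s:informal} describes the chain, the results and the ideas behind the proofs. Section~\ref{s:background} compares them with earlier work.

\subsection{Informal statement of main results}\label{s:informal}

Let $U\colon\T^d\to[0,\infty)$ be a potential on $\T^d=\R^d/\mathbb Z^d$. Its Gibbs density at temperature $\epsilon>0$ is
\[
  \pi_\epsilon=Z_\epsilon^{-1}e^{-U/\epsilon},\qquad Z_\epsilon=\int_{\T^d}e^{-U/\epsilon}\,dx .
\]
To sample at a low temperature $\ue$, parallel tempering keeps one replica at each of the temperatures $\bar\epsilon=\epsilon_0\ge\dots\ge\epsilon_N=\ue$. A step of the chain $\Ppt$ consists of three lazy moves: a Metropolis swap of a uniformly chosen pair of neighboring replicas, a Metropolis random walk update of a uniformly chosen replica, and a second swap. The walk at level $k$ has step size $h_k$. See Definition~\ref{d:pt} for the details.

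For a kernel $P$ that is reversible with respect to $\mu$, we write
\[
  \cE_P(f)=\langle f,(I-P)f\rangle_{L^2(\mu)},\qquad
  \gap(P)=\inf_{\var_\mu(f)>0}\frac{\cE_P(f)}{\var_\mu(f)} .
\]
Son~\cite{Son26a} considered $N\asymp1/\ue$ linearly spaced inverse temperatures and the steps $h_k=\min\{\eta\epsilon_k^2,1\}$ with $\eta$ small. For $C^6$ Morse double-well potentials, under conditions on the saddle and on the masses of the wells, the main theorem of~\cite{Son26a} is the bound $\gap(\Ppt)\ge c\,\ue^{11}$. We prove the following.

\begin{theorem}\label{t:intro}
Let $U\in C^2(\T^d)$ have a positive definite Hessian at each global minimizer. Fix $\bar\epsilon,\eta>0$ and let $\ue\to0$.
\begin{enumerate}
\item For the chain of~\cite{Son26a},
\[
  \gap(\Ppt)\asymp
  \begin{cases}
    \ue^{3} & d=1,\\
    \ue^{3}/\log(1/\ue) & d=2,\\
    \ue^{(d+10)/4} & d=3,4,5,\\
    \ue^{4}\log(1/\ue) & d=6,\\
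    \ue^{4} & d\ge7.
  \end{cases}
\]
\item If $N=\lceil\log_2(\bar\epsilon/\ue)\rceil$, the temperatures are geometrically spaced, and $h_k=\min\{\eta\sqrt{\epsilon_k},1\}$, then
\[
  \gap(\Ppt)\ge \frac{c}{\log^{3}(1/\ue)} .
\]
\item If $U$ has at least two global minimizers, then for every choice of $N$, of the intermediate temperatures and of the step sizes,
\[
  \gap(\Ppt)\le \frac{C}{\log^{3}(1/\ue)} .
\]
\end{enumerate}
\end{theorem}

So the exponent $11$ can be replaced by $4$ without changing the algorithm, and $4$ is the best exponent valid in all dimensions. After retuning, the relaxation time is polylogarithmic, and its order is optimal. The tuning in (2) uses no information about $U$.

The precise statements, Theorems~\ref{t:harmonic} and~\ref{t:optimal}, also allow nonsmooth potentials and manifolds of minimizers. They impose nothing on saddles, on non-global local minima or on the masses of the wells. Corollary~\ref{c:st} lowers the exponent for the simulated tempering chain of~\cite{Son26a} from $12$ to $1$.

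Since $\Ppt$ is nonnegative definite, each step contracts the $\chi^2$-divergence from equilibrium by a factor $(1-\gap(\Ppt))^2$. We do not study the mixing time from the worst initial state. Our bounds are sharp in $\ue$ only. The constants may be exponential in $d$, and, unlike~\cite{Son26a}, we do not make their dependence on the fixed tuning parameters explicit.

The lower bounds rest on three ideas. First, a replica of high energy does not need to drift towards a minimum. As long as $\epsilon\lesssim U(x)$, raising the temperature decreases $\pi_\epsilon(x)$ by at most a constant factor. Swaps can therefore carry a replica at $x$ to a temperature comparable to $U(x)$. From there on it only has to move inside small balls on which the density is almost constant. We call the resulting coupling of the measures $\pi_{\epsilon_k}$ a \emph{heating path}.

Second, a replica that is carried to high temperature displaces the replicas it passes, and this can be very costly in the worst configuration. We split the variance into martingale increments, ordered so that all displaced replicas are integrated out. The cost is then measured in $L^2$ and not in $L^\infty$. For harmonic spacing it telescopes to a constant, and what remains is a one-dimensional weighted inequality. The dependence on $d$ in (1) comes from that inequality, in which rare visits to levels near $\sqrt N$ compete with the very short steps at the cold levels.

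Third, for geometric spacing even the $L^2$ cost can be exponential in $N$. Here we use that each replica is, with probability bounded below, distributed like a point of a heating path. Exchanging the travelling replica only with these replicas leaves the law of the others unchanged, so the costs do not multiply.

\subsection{Motivation and background}\label{s:background}

Local samplers need a time exponential in $1/\epsilon$ to cross an energy barrier. Parallel tempering~\cite{Gey91} and simulated tempering~\cite{MP92} avoid this by crossing at a higher temperature. The standard rigorous bound is that of Woodard, Schmidler and Huber~\cite{WSH09a}, which builds on the decomposition method of~\cite{MR02}. It is a product of $(N+1)^{-4}$, the smallest gap of the chains restricted to the cells of a partition, and further factors that are at most one. Lee and Shen~\cite{LS23} improved the dependence on the number of cells at the price of a higher power of $N$. Even with restricted gaps of order one, neither bound reaches the order $N^{-3}$ obtained here. For mixture targets there are further results in~\cite{GLR18,DT20,Zho25}.

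The closest work is~\cite{Son26a}. There a Lyapunov function for a perturbed potential gives a gap of at least $ch^4/\epsilon$ in each basin of attraction, for $h\le\eta\epsilon^2$, and this is inserted into the bound of~\cite{WSH09a}. More recently, Rudzis~\cite{Rud26} bounded the gap in terms of the partition function alone. That bound is explicit and holds on general state spaces. With geometric spacing it gives a relaxation time polynomial in $1/\ue$, whose degree is proportional to a bound on $\|U/\epsilon\|_{L^2(\pi_\epsilon)}$. For nondegenerate minima this quantity is of order $d$. For a different algorithm, annealed importance sampling, the bounds of~\cite{AIJSW26,Son26b} give a cost of order $\ue^{-2}$.

Upper bounds on the gap are given in~\cite{WSH09b}, where slow mixing is traced to sets whose mass does not persist at high temperature. Our estimate~\eqref{e:ball} is a persistence property in this spirit, at all scales. Geometric spacing has long been recommended, and the picture of a replica diffusing among the levels is also well known (see~\cite{ARR11,SBDD22}). That picture predicts the order $N^{-3}$, but we know of no earlier proof of it for this class of potentials. Our optimality statement concerns the reversible chain of Definition~\ref{d:pt}, and not the nonreversible schemes of~\cite{SBDD22}.

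Several tools below are borrowed. Martingale decompositions for spectral gaps go back to Lu and Yau~\cite{LY93}, and long exchanges in an inhomogeneous product measure are the subject of moving particle lemmas such as that of~\cite{Qua06}. The bisection in Lemma~\ref{l:exchange} is the path of Lee and Shen~\cite{LS23}. The marks in Section~\ref{s:geometric} are a splitting in the sense of Nummelin~\cite{Num78}. The product~\eqref{e:telescope} is the second moment of an annealed importance weight~\cite{Nea01}. The test sequences in Section~\ref{s:converse} are those used for discrete Hardy inequalities~\cite{Mic99}. We prove everything that we use.

\subsection{Plan of the paper}

Section~\ref{s:main} contains the assumption, the precise results and the key lemmas. The estimates for heating paths are proved in Section~\ref{s:heating}. Sections~\ref{s:harmonic} and~\ref{s:geometric} bound the martingale increments for the two tunings. In Section~\ref{s:conclusion} we construct test functions for the upper bounds and finish the proofs. Two elementary lemmas are left to Appendix~\ref{s:appendix}.

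\section{Main results and the key lemmas}\label{s:main}

We give the assumption in Section~\ref{s:assumptions}, the results in Section~\ref{s:results}, and the lemmas on which they rest in Section~\ref{s:key}. Throughout, $|x-y|$ is the distance on $\T^d$, $B(x,r)$ is an open ball in $\T^d$, $B_r$ is the open ball of radius $r$ about $0\in\R^d$, and $|A|$ is the Lebesgue measure of a set $A$. We identify measures with their densities.

\subsection{Assumptions}\label{s:assumptions}

\begin{assumption}\label{a:U}
The potential $U$ is Borel measurable. There are constants $L\ge1$ and $\kappa\in(0,d]$, and a $1$-Lipschitz function $v\colon\T^d\to[0,\infty)$, such that
\begin{equation}\label{e:Uv}
  L^{-1}v^2\le U\le Lv^2
\end{equation}
and, for all $x\in\T^d$ and $0<s\le r\le1$,
\begin{equation}\label{e:volume}
  |\{v<s\}|\ge L^{-1}s^\kappa,\qquad |\{v<s\}\cap B(x,r)|\le Ls^\kappa r^{d-\kappa}.
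\end{equation}
\end{assumption}

The assumption forces $\min v=0$, and hence $\min U=0$ and $U\le Ld$. Adding a constant to $U$ does not change $\Ppt$. Here are the main examples.

\begin{enumerate}
\item Let $U\in C^2$ with $\min U=0$ have nondegenerate global minimizers, and let $M$ be the finite set that they form. By Taylor's theorem and compactness, the assumption holds with $v=\dist(\cdot,M)$ and $\kappa=d$. This covers every potential in the main theorem of~\cite{Son26a}, whether or not its wells have the same depth.
\item More generally, let the zero set $M$ of a nonnegative $U\in C^2$ be a finite disjoint union of closed $C^2$ submanifolds of positive codimension, with $D^2U$ positive definite on the normal spaces. Then $v=\dist(\cdot,M)$ works again, and $\kappa$ is the smallest codimension.
\item For wells at $m_1,\dots,m_J$ with heights $0=\Delta_1\le\dots\le\Delta_J$, one may take $v(x)^2=\min_j(\Delta_j+|x-m_j|^2)$. Then~\eqref{e:volume} holds with $\kappa=d$ and a constant depending only on $d$ and $J$. So our lower bounds do not deteriorate when two wells have nearly equal depths.
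\end{enumerate}

\subsection{Main results}\label{s:results}

A \emph{tuning} consists of an integer $N\ge1$, temperatures $\epsilon_0\ge\dots\ge\epsilon_N=\ue>0$ and step sizes $h_0,\dots,h_N>0$. We write $\pi_k=\pi_{\epsilon_k}$, $Z_k=Z_{\epsilon_k}$ and $\mu=\pi_0\otimes\dots\otimes\pi_N$. The map $\sigma_k$ exchanges the coordinates $k$ and $k+1$ of $(\T^d)^{N+1}$.

\begin{definition}[Parallel tempering]\label{d:pt}
The lazy Metropolis walk $T_k$ stays at $x\in\T^d$ with probability $1/2$. Otherwise it proposes $y=x+h_k\zeta$ modulo $\mathbb Z^d$, with $\zeta$ uniform in $B_1$, and accepts with probability $\min\{1,\pi_k(y)/\pi_k(x)\}$. On $(\T^d)^{N+1}$, let $R_k$ apply $T_k$ to coordinate $k$. Let $S_k$ move $x$ to $\sigma_kx$ with probability $\min\{1,\mu(\sigma_kx)/\mu(x)\}$, and stay at $x$ otherwise. Set
\[
  R=\frac12I+\frac1{2(N+1)}\sum_{k=0}^NR_k,\qquad
  S=\frac12I+\frac1{2N}\sum_{k=0}^{N-1}S_k,\qquad \Ppt=SRS .
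\]
\end{definition}

We consider two families of tunings. In both, $\bar\epsilon,\eta>0$ are fixed and $\epsilon_0=\bar\epsilon>\ue$.
\begin{itemize}
\item[(H)] Fix $\bar\nu>0$. Let $N=\lceil1/(\bar\nu\ue)\rceil$, let $(1/\epsilon_k)$ be an arithmetic progression, and let $h_k=\min\{\eta\epsilon_k^2,1\}$. This is the tuning of~\cite{Son26a}.
\item[(G)] Fix $\Lambda>1$. Take any temperatures with $\epsilon_k\le\Lambda\epsilon_{k+1}$ for all $k<N$, and let $h_k=\min\{\eta\sqrt{\epsilon_k},1\}$.
\end{itemize}
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d,\kappa,L,\bar\epsilon,\eta$ and on $\bar\nu$ or $\Lambda$. The notation $a\asymp b$ means $cb\le a\le Cb$. For $t\ge2$ define
\begin{equation}\label{e:rho}
  \rho(t)=
  \begin{cases}
    t & \kappa<2,\\
    t\log t & \kappa=2,\\
    t^{(\kappa+2)/4} & 2<\kappa<6,\\
    t^2/\log t & \kappa=6,\\
    t^2 & \kappa>6 .
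  \end{cases}
\end{equation}
Note that $ct\le\rho(t)\le Ct^2$, that $\rho(2t)\le C\rho(t)$, and that $\rho(s)/s\le C\rho(t)/t$ for $s\le t$.

\begin{theorem}\label{t:harmonic}
Under Assumption~\ref{a:U}, the tuning \textup{(H)} gives
\[
  \gap(\Ppt)\asymp\frac1{N^2\rho(N+1)} .
\]
In particular, $cN^{-4}\le\gap(\Ppt)\le CN^{-3}$.
\end{theorem}

\begin{theorem}\label{t:optimal}
Let Assumption~\ref{a:U} hold.
\begin{enumerate}
\item Every tuning of type \textup{(G)} gives $\gap(\Ppt)\ge cN^{-3}$.
\item If $U$ vanishes at two or more points, there is a constant $C_U$, depending only on $U$, such that every tuning gives
\[
  \gap(\Ppt)\le \frac{C_U}{\log^3(2+1/\ue)} .
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{t:intro} is the case $\kappa=d$, $\Lambda=2$.

Simulated tempering with weights $a_k>0$ has the invariant law proportional to $a_ke^{-U(x)/\epsilon_k}$ on $\T^d\times\{0,\dots,N\}$. Its kernel is $\Pst=S'R'S'$. Here $R'$ applies $T_k$ to $x$, and $S'=(I+G)/2$, where $G$ resamples $k$ from its conditional law given $x$.

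\begin{corollary}\label{c:st}
Let Assumption~\ref{a:U} hold.
\begin{enumerate}
\item If $a_k=1$, as in~\cite{Son26a}, then $\gap(\Pst)\ge c/N$ under \textup{(H)} and under \textup{(G)}.
\item If $a_k=1/Z_k$, so that all levels have the same mass, then $\gap(\Pst)\ge c/(N\rho(N+1))$ under \textup{(H)}, and $\gap(\Pst)\ge c/N^2$ under \textup{(G)}.
\end{enumerate}
\end{corollary}

\subsection{Key lemmas}\label{s:key}

From now on Assumption~\ref{a:U} is in force. All test functions are bounded and Borel, which suffices by density. The Dirichlet form of $T_k$ is
\begin{equation}\label{e:Ek}
  \cE_k(\phi)=\frac1{4|B_{h_k}|}\int_{\T^d}\int_{B_{h_k}}|\phi(x+z)-\phi(x)|^2\min\{\pi_k(x),\pi_k(x+z)\}\,dz\,dx .
\end{equation}
For $f$ on $(\T^d)^{N+1}$, let $\cM_k(f)=\cE_{R_k}(f)$. It is obtained by applying $\cE_k$ in the variable $x_k$ and integrating the other variables against $\mu$. Put
\begin{gather*}
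  \cS_k(f)=\cE_{S_k}(f)=\frac12\int|f(\sigma_kx)-f(x)|^2\min\{\mu(x),\mu(\sigma_kx)\}\,dx,\\
  \cD(f)=\sum_{k=0}^N\cM_k(f)+\sum_{k=0}^{N-1}\cS_k(f).
\end{gather*}
The first two lemmas are elementary and are proved in Appendix~\ref{s:appendix}.

\begin{lemma}\label{l:SRS}
If $R$ and $S$ are nonnegative definite kernels, reversible with respect to the same measure, then $\frac13(\cE_R+\cE_S)\le\cE_{SRS}\le4(\cE_R+\cE_S)$. In particular, for every tuning and with absolute constants,
\begin{equation}\label{e:gapD}
  \gap(\Ppt)\asymp\frac1N\inf_f\frac{\cD(f)}{\var_\mu(f)} .
\end{equation}
\end{lemma}

The natural length at temperature $\epsilon$ is
\[
  r_\epsilon=\tfrac12(1+1/\epsilon)^{-1/2},\qquad\text{and we write } r_k=r_{\epsilon_k}.
\]

\begin{lemma}\label{l:gibbs}
Let $0<\epsilon\le\epsilon'$. With constants depending only on $d,\kappa,L$, we have $Z_\epsilon\asymp r_\epsilon^\kappa$ and
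\begin{align}
  &\pi_\epsilon\le Cr_\epsilon^{-\kappa}\ \text{ on }\T^d,
  &&\pi_\epsilon\ge cr_\epsilon^{-\kappa}\ \text{ on }\{v\le4r_\epsilon\},\label{e:flat}\\
  &\pi_\epsilon\le C(r_{\epsilon'}/r_\epsilon)^\kappa\pi_{\epsilon'}\ \text{ on }\T^d,
  &&\pi_\epsilon\le C\pi_{\epsilon'}\ \text{ on }\{v\ge r_{\epsilon'}\},\label{e:heat}\\
  &\pi_\epsilon(B(x,r))\le Cr^{d-\kappa}
  &&\text{for all }x\in\T^d,\ 0<r\le1.\label{e:ball}
\end{align}
\end{lemma}

\begin{definition}[Heating path]\label{d:path}
Let $1\le n\le N$. Take independent random variables $X_n\sim\pi_n$, $X_0\sim\pi_0$ and $\zeta_1,\dots,\zeta_{n-1}$, the latter uniform in $B_1$. Set
\[
  X_k=X_n+r_k\zeta_k\one_{\{v(X_n)<r_k\}},\qquad 0<k<n .
\]
We call $(X_k)_{k=0}^n$ a heating path from level $n$.
\end{definition}

The increments of a heating path are controlled by the quadratic forms
\begin{align*}
  \Theta_k(\phi)&=r_k^{-d-\kappa}\int_{\{v<2r_k\}}\int_{B_{2r_k}}|\phi(x+z)-\phi(x)|^2\,dz\,dx\qquad(k\ge1),\\
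  \Theta_0(\phi)&=\int_{\T^d}\int_{[-1/2,1/2]^d}|\phi(x+z)-\phi(x)|^2\,dz\,dx .
\end{align*}
The next two lemmas hold under (H) and under (G), and are proved in Section~\ref{s:heating}.

\begin{lemma}[Heating]\label{l:heating}
There is a constant $A\ge1$, depending only on $d,\kappa,L$, such that a heating path from any level $n$ satisfies
\begin{equation}\label{e:law}
  \Law(X_k)\le A\pi_k,\qquad 0\le k\le n .
\end{equation}
Moreover, for $0\le l<m\le n$,
\begin{equation}\label{e:increment}
  \E|\phi(X_l)-\phi(X_m)|^2\le C(r_l/r_m)^\kappa\,\Theta_l(\phi).
\end{equation}
\end{lemma}

\begin{lemma}[Local moves]\label{l:local}
For $1\le K\le N$ and $0\le k\le K$,
\begin{align}
  \Theta_K(\phi)&\le C\Bigl(\frac{r_k}{r_K}\Bigr)^\kappa\|\phi\|_{L^2(\pi_k)}^2,\label{e:thetaL2}\\
  \Theta_K(\phi)&\le C\Bigl(\frac{r_k}{r_K}\Bigr)^\kappa\Bigl(\frac{r_K}{h_k}\Bigr)^2\Bigl(1+\frac{h_k}{r_K}\Bigr)^{d+2}\cE_k(\phi).\label{e:thetaE}
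\end{align}
At the highest temperature,
\begin{equation}\label{e:top}
  \var_{\pi_0}(\phi)+\Theta_0(\phi)\le C\cE_0(\phi).
\end{equation}
\end{lemma}

Write $x_{>n}=(x_{n+1},\dots,x_N)$ and $\mu_{>n}=\bigotimes_{i>n}\pi_i$, and define
\[
  F_n(x_n,x_{>n})=\int f(x)\prod_{i<n}\pi_i(dx_i),\qquad
  \cV_n(f)=\int\var_{\pi_n}\bigl(F_n(\cdot,x_{>n})\bigr)\,d\mu_{>n}.
\]
With $F_{N+1}=\mu(f)$, the differences $F_n-F_{n+1}$ are orthogonal in $L^2(\mu)$ and have squared norms $\cV_n(f)$. Hence
\begin{equation}\label{e:martingale}
  \var_\mu(f)=\sum_{n=0}^N\cV_n(f).
\end{equation}
The two main estimates bound the terms of this sum. They are proved in Sections~\ref{s:harmonic} and~\ref{s:geometric}.

\begin{lemma}\label{l:H}
Under \textup{(H)}, $\cV_n(f)\le C\rho(n+2)\,\cD(f)$ for $0\le n\le N$.
\end{lemma}

\begin{lemma}\label{l:G}
Under \textup{(G)}, $\cV_n(f)\le C(n+1)\,\cD(f)$ for $0\le n\le N$.
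\end{lemma}

\section{Heating paths and local moves (Proof of Lemmas~\ref{l:heating} and~\ref{l:local})}\label{s:heating}

A point with $v\ge r_k$ can be left in place at level $k$, by~\eqref{e:heat}. Any other point is spread over a ball of radius $r_k$, and~\eqref{e:ball} prevents the spread mass from piling up. Apart from the move at level $0$, all motion then takes place where~\eqref{e:flat} applies, so straight segments suffice to compare it with the Metropolis walk.

\begin{proof}[Proof of Lemma~\ref{l:heating}]
The cases $k=0$ and $k=n$ of~\eqref{e:law} are trivial. For $0<k<n$ we have $r_k\le1/2$, and $v$ is $1$-Lipschitz, so the density of $X_k$ at $y$ is at most
\[
  \pi_n(y)\one_{\{v(y)\ge r_k\}}+\frac{\pi_n(B(y,r_k))}{|B_{r_k}|}\one_{\{v(y)<2r_k\}} .
\]
The first term is at most $C\pi_k(y)$ by~\eqref{e:heat}. The second is at most $Cr_k^{-\kappa}\one_{\{v(y)<2r_k\}}\le C\pi_k(y)$ by~\eqref{e:ball} and~\eqref{e:flat}. This proves~\eqref{e:law}. In particular, the density of $X_m$ is at most $Cr_m^{-\kappa}$.

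Let $1\le l<m\le n$. If $v(X_n)\ge r_l$, then $X_l=X_m=X_n$, because $r_m\le r_l$. On the complementary event, $X_m=X_n+z'$ with $|z'|\le r_l$, where $z'$ does not depend on $\zeta_l$. There $v(X_m)<2r_l$ and $X_l=X_m+z$, where $z=r_l\zeta_l-z'\in B_{2r_l}$. Given $X_n$ and $z'$, the vector $z$ has density at most $Cr_l^{-d}$. Therefore
\[
  \E|\phi(X_l)-\phi(X_m)|^2\le Cr_m^{-\kappa}r_l^{-d}\int_{\{v<2r_l\}}\int_{B_{2r_l}}|\phi(x+z)-\phi(x)|^2\,dz\,dx,
\]
which is~\eqref{e:increment}. For $l=0$, the variables $X_0$ and $X_m$ are independent, with joint density at most $Cr_m^{-\kappa}$. Since $r_0\asymp1$, \eqref{e:increment} holds in this case too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:local}]
If $v(x)<2r_K$ and $z\in B_{2r_K}$, the segment $\{x+tz:0\le t\le1\}$ lies in $\{v<4r_K\}$. On this set $\pi_k\ge cr_k^{-\kappa}$, by~\eqref{e:flat} and $r_K\le r_k$. Hence
\[
  \Theta_K(\phi)\le Cr_K^{-\kappa}\int_{\{v<4r_K\}}\phi^2\,dx\le C(r_k/r_K)^\kappa\|\phi\|^2_{L^2(\pi_k)},
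\]
which is~\eqref{e:thetaL2}. Next let $p=\lceil2r_K/h_k\rceil$. By the Cauchy--Schwarz inequality,
\[
  |\phi(x+z)-\phi(x)|^2\le p\sum_{i=0}^{p-1}\bigl|\phi\bigl(x+\tfrac{i+1}pz\bigr)-\phi\bigl(x+\tfrac ipz\bigr)\bigr|^2 .
\]
In the $i$th term we change variables to $(x+iz/p,\,z/p)$. This map is injective, its Jacobian is $p^{-d}$, and $|z/p|<h_k$. Comparing with~\eqref{e:Ek}, we get
\[
  \Theta_K(\phi)\le Cr_K^{-d-\kappa}\,p^{d+2}\,h_k^d\,r_k^\kappa\,\cE_k(\phi).
\]
As $p\le2(r_K/h_k)(1+h_k/r_K)$, this gives~\eqref{e:thetaE}. Finally, $\pi_0\asymp1$ and $h_0\asymp1$. So $\var_{\pi_0}(\phi)\le C\Theta_0(\phi)$, and the same argument with $p=\lceil\sqrt d/h_0\rceil$ gives $\Theta_0(\phi)\le C\cE_0(\phi)$.
\end{proof}

\section{Harmonically spaced temperatures (Proof of Lemma~\ref{l:H})}\label{s:harmonic}

In this section the tuning is (H). We reduce Lemma~\ref{l:H} to an inequality for a single replica that moves in both space and temperature. We first state the two steps and deduce the lemma, and then prove each step.

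Write $1/\epsilon_k=1/\bar\epsilon+k\delta$, so that $0<\delta\le\bar\nu$. If $\ue\le\bar\epsilon/2$, then $\delta\ge c$. Otherwise $N\le C$. In both cases $1/\epsilon_k\asymp k+1$, and hence
\begin{equation}\label{e:scales}
  r_k\asymp(k+1)^{-1/2},\qquad h_k\asymp(k+1)^{-2}.
\end{equation}
For a family $g=(g_0,\dots,g_n)$ of functions on $\T^d$, set
\begin{equation}\label{e:Q}
  s_k(g)=\|g_{k+1}-g_k\|^2_{L^2(\pi_{k+1})},\qquad
  \cQ_n(g)=\sum_{k=0}^n\cE_k(g_k)+\sum_{k=0}^{n-1}s_k(g).
\end{equation}

\begin{lemma}\label{l:insertion}
Fix $n$. For each $x_{>n}$ and $0\le k\le n$, define
\[
  g_k(x)=\int f(y_0,\dots,y_{k-1},x,y_k,\dots,y_{n-1},x_{>n})\prod_{i<n}\pi_i(dy_i).
\]
Then $\int\cQ_n(g)\,d\mu_{>n}\le C\cD(f)$.
\end{lemma}

\begin{lemma}\label{l:single}
Every family $g=(g_0,\dots,g_n)$ satisfies
\[
  \|g_n-\pi_0(g_0)\|^2_{L^2(\pi_n)}\le C\rho(n+2)\,\cQ_n(g).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:H}]
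The family in Lemma~\ref{l:insertion} has $g_n=F_n(\cdot,x_{>n})$. By Lemma~\ref{l:single}, $\var_{\pi_n}(g_n)\le C\rho(n+2)\cQ_n(g)$. Integrate this against $\mu_{>n}$ and apply Lemma~\ref{l:insertion}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:insertion}}

In the definition of $g_k$, each position $i\in\{k+1,\dots,n\}$ carries the law $\pi_{i-1}$ in place of $\pi_i$. Thus
\[
  g_k(x_k)=\int f(x)\,J_k(x)\prod_{i\le n,\ i\ne k}\pi_i(dx_i),\qquad
  J_k(x)=\prod_{i=k+1}^n\frac{\pi_{i-1}(x_i)}{\pi_i(x_i)} .
\]
Let $Z_{-1}=\int e^{-(1/\bar\epsilon-\delta)U}dx$, which is finite because $U$ is bounded. Since the inverse temperatures are equally spaced, $\int\pi_{i-1}^2/\pi_i\,dx=Z_iZ_{i-2}/Z_{i-1}^2$. Therefore
\begin{equation}\label{e:telescope}
  \mu(J_k^2)=\prod_{i=k+1}^n\frac{Z_iZ_{i-2}}{Z_{i-1}^2}
  =\frac{Z_n}{Z_{n-1}}\cdot\frac{Z_{k-1}}{Z_k}\le e^{\delta\|U\|_\infty}\le C .
\end{equation}
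The weight $J_k$ does not depend on $x_k$. If $x'$ is $x$ with $x_k$ replaced by $x_k'$, the Cauchy--Schwarz inequality and~\eqref{e:telescope} give
\[
  |g_k(x_k)-g_k(x_k')|^2\le C\int|f(x)-f(x')|^2\prod_{i\le n,\ i\ne k}\pi_i(dx_i).
\]
It follows that $\int\cE_k(g_k)\,d\mu_{>n}\le C\cM_k(f)$.

For $k<n$, the configurations in the definitions of $g_{k+1}$ and $g_k$ differ by the swap $\sigma_k$. Hence
\[
  (g_{k+1}-g_k)(x_{k+1})=\int\bigl(f(x)-f(\sigma_kx)\bigr)J_{k+1}(x)\prod_{i\le n,\ i\ne k+1}\pi_i(dx_i).
\]
We use~\eqref{e:telescope} again, together with $\mu(\sigma_kx)\ge e^{-\delta\|U\|_\infty}\mu(x)$, to obtain
\[
  \int s_k(g)\,d\mu_{>n}\le C\int|f(x)-f(\sigma_kx)|^2\mu(dx)\le C\cS_k(f).
\]
Summing over $k$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{l:single}}

The case $n=0$ is contained in~\eqref{e:top}, so let $n\ge1$. Write $Q=\cQ_n(g)$ and $s_k=s_k(g)$.

\smallskip
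\textbf{Step 1: One length scale.} We claim that
\begin{equation}\label{e:onescale}
  \Theta_K(g_K)\le C\rho(K+2)\,Q,\qquad 0\le K\le n .
\end{equation}
For $K<16$ this follows from~\eqref{e:top} and from~\eqref{e:thetaE} with $k=K$. Let $K\ge16$. For $\sqrt K\le k\le K$ put
\[
  u_k=\Theta_K(g_k)^{1/2},\qquad w_k=(k/K)^{\kappa/2}.
\]
In this range~\eqref{e:scales} gives $(r_k/r_K)^\kappa\asymp1/w_k$, $(r_K/h_k)^2\asymp k^4/K$ and $h_k\le Cr_K$. Also, $\Theta_K^{1/2}$ is a seminorm. So~\eqref{e:thetaE} at level $k$ and~\eqref{e:thetaL2} at level $k+1$ yield
\begin{equation}\label{e:network}
  Kk^{-4}w_ku_k^2\le C\cE_k(g_k),\qquad w_k(u_{k+1}-u_k)^2\le Cs_k\quad(k<K).
\end{equation}
For an integer $\ell\in[\sqrt K,K]$ let
\[
  M_\ell=\sum_{k=\ell}^KKk^{-4}w_k,\qquad H_\ell=\sum_{k=\ell}^K\frac1{w_k}.
\]
By the second bound in~\eqref{e:network} and the Cauchy--Schwarz inequality, $u_K^2\le2u_k^2+CH_\ell Q$ for $\ell\le k\le K$. We average this over $k$ with the weights $Kk^{-4}w_k/M_\ell$ and use the first bound in~\eqref{e:network}. The result is
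\[
  u_K^2\le C\,(M_\ell^{-1}+H_\ell)\,Q .
\]
It remains to choose $\ell$.
\begin{itemize}
\item If $\kappa<6$, take $\ell=\lceil\sqrt K\rceil$. The terms with $\ell\le k\le2\ell$ give $M_\ell\ge cK^{-(\kappa+2)/4}$. The sum $H_\ell=K^{\kappa/2}\sum_{k=\ell}^Kk^{-\kappa/2}$ is at most $CK$ if $\kappa<2$, at most $CK\log K$ if $\kappa=2$, and at most $CK^{(\kappa+2)/4}$ if $\kappa>2$.
\item If $\kappa=6$, take $\ell=\lceil K^{3/4}\rceil$. Then $M_\ell=K^{-2}\sum_{k=\ell}^Kk^{-1}\ge cK^{-2}\log K$ and $H_\ell\le CK^{3/2}$.
\item If $\kappa>6$, take $\ell=\lceil K/2\rceil$. Then $M_\ell\ge cK^{-2}$ and $H_\ell\le CK$.
\end{itemize}
In each case $M_\ell^{-1}+H_\ell\le C\rho(K+2)$, which proves~\eqref{e:onescale}.

\smallskip
\textbf{Step 2: Summing over dyadic scales.} Let $X$ be a heating path from level $n$, and let $\|\cdot\|_2$ denote the norm of $L^2(\Prob)$. Put $K_i=\lfloor2^{-i}n\rfloor$, and let $p$ be the first index with $K_p=0$. Fix $i<p$, and write $m=K_i$ and $l=K_{i+1}$. Then $r_l\le Cr_m$. By~\eqref{e:law} and~\eqref{e:heat}, $\Law(X_m)\le C\pi_{k+1}$ for $l\le k<m$. Together with~\eqref{e:increment} and~\eqref{e:onescale}, this gives
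\begin{align*}
  \|g_m(X_m)-g_l(X_l)\|_2
  &\le\sum_{k=l}^{m-1}\|(g_{k+1}-g_k)(X_m)\|_2+\|g_l(X_m)-g_l(X_l)\|_2\\
  &\le C(mQ)^{1/2}+C\Theta_l(g_l)^{1/2}
  \le C\bigl(\rho(m+2)Q\bigr)^{1/2}.
\end{align*}
Since $m+2\le3m\le3\cdot2^{-i}n$, we have $\rho(m+2)\le C2^{-i}\rho(n+2)$. Summing over $i<p$ shows that
\[
  \|g_n(X_n)-g_0(X_0)\|_2^2\le C\rho(n+2)Q .
\]
As $X_0\sim\pi_0$ is independent of $X_n$, conditioning on $X_n$ completes the proof. \qed

\section{Temperatures with bounded ratios (Proof of Lemma~\ref{l:G})}\label{s:geometric}

In this section the tuning is (G), so that
\begin{equation}\label{e:Gscales}
  h_k\asymp r_k\asymp r_{k+1},\qquad \pi_{k+1}\le C\pi_k,
\end{equation}
where the last bound comes from~\eqref{e:heat}. We show that two heating paths can be exchanged between distant levels at a cost polynomial in the distance. We then cut the trip from level $n$ to level $0$ into random pieces whose lengths have exponential tails, which absorbs that cost.

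Fix $f$, and put $e_k=(\cM_k(f)+\cS_k(f))^{1/2}$ for $k<N$. For $\xi\in(\T^d)^{N+1}$ and $l<m$, let $\xi^{l,m}[a,b]$ be $\xi$ with its entries at $l$ and $m$ replaced by $a$ and $b$.

\begin{lemma}[Exchange]\label{l:exchange}
There is a constant $\gamma>0$, depending only on $d,\kappa,L$, with the following property. Let $0\le l<m\le N$. Let $X$ and $Y$ be heating paths, each from some level in $\{m,\dots,N\}$, and let $\xi\sim\mu$. If $X,Y,\xi$ are independent, then
\begin{equation}\label{e:exchange}
  \bigl\|f(\xi^{l,m}[Y_l,X_m])-f(\xi^{l,m}[X_l,Y_m])\bigr\|_2\le C(m-l)^\gamma\sum_{k=l}^{m-1}e_k .
\end{equation}
\end{lemma}

We prove this in Section~\ref{s:exchange}, after using it.

\subsection{Proof of Lemma~\ref{l:G}}

By~\eqref{e:top}, $\cV_0(f)\le C\cM_0(f)$. Let $n\ge1$, let $X$ and $Y$ be independent heating paths from level $n$, and put $\nu_k=\Law(X_k)$ and $\theta=1/(2A)$. By~\eqref{e:law}, $\theta\nu_k\le\pi_k$. We can therefore construct $\xi\sim\mu$ together with random marks on the levels $0<k<n$, independently for different levels and independently of $(X,Y)$, such that
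\[
  \Prob(k\text{ is marked},\ \xi_k\in\cdot\,)=\theta\nu_k .
\]
The levels $0$ and $n$ are always marked. Since $\nu_0=\pi_0$ and $\nu_n=\pi_n$, for every $k\le n$ the law of $\xi_k$ given that $k$ is marked is $\nu_k$.

Let $\xi^{(k)}$ be $\xi$ with its entry at $k$ replaced by $X_k$, and let $\cG$ be the $\sigma$-algebra generated by $X_n$ and $\xi_{>n}$. Since $X_0\sim\pi_0$ is independent of $X_n$,
\[
  \E[f(\xi^{(n)})\mid\cG]=F_n(X_n,\xi_{>n}),\qquad
  \E[f(\xi^{(0)})\mid\cG]=\int F_n(x,\xi_{>n})\,\pi_n(dx).
\]
For $0\le l<m\le n$, let $E_{l,m}$ be the event that $l$ and $m$ are consecutive marked levels. Telescoping along the marked levels, we get
\begin{equation}\label{e:marks}
\begin{aligned}
  \cV_n(f)^{1/2}&=\bigl\|\E[f(\xi^{(n)})-f(\xi^{(0)})\mid\cG]\bigr\|_2\\
  &\le\sum_{0\le l<m\le n}\bigl\|\E\bigl[\one_{E_{l,m}}\bigl(f(\xi^{(m)})-f(\xi^{(l)})\bigr)\bigm|\cG\bigr]\bigr\|_2 .
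\end{aligned}
\end{equation}

Fix $l<m$ and write $E=E_{l,m}$. Given $E$, the variables $X,Y,\xi_0,\dots,\xi_N$ are still independent, with $\xi_l\sim\nu_l$ and $\xi_m\sim\nu_m$. Neither $\xi_l$ nor $\xi_m$ is among the generators of $\cG$. We may therefore replace $\xi_l$ by $Y_l$ in the first term, and $\xi_m$ by $Y_m$ in the second:
\begin{align*}
  \E[\one_Ef(\xi^{(m)})\mid\cG]&=\E[\one_Ef(\xi^{l,m}[Y_l,X_m])\mid\cG],\\
  \E[\one_Ef(\xi^{(l)})\mid\cG]&=\E[\one_Ef(\xi^{l,m}[X_l,Y_m])\mid\cG].
\end{align*}
The event $E$ is independent of $\cG$, and $\Prob(E)\le(1-\theta)^{m-l-1}$. By the conditional Cauchy--Schwarz inequality, the $(l,m)$ term in~\eqref{e:marks} is at most $\Prob(E)^{1/2}$ times the left side of~\eqref{e:exchange}. For given $k$ and $j$, there are at most $j$ pairs with $l\le k<m$ and $m-l=j$. Hence
\[
  \cV_n(f)^{1/2}\le C\sum_{j\ge1}(1-\theta)^{(j-1)/2}j^{\gamma+1}\sum_{k=0}^{n-1}e_k
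  \le C\sum_{k=0}^{n-1}e_k\le C\bigl(n\cD(f)\bigr)^{1/2}.
\]
This is the assertion. \qed

\subsection{Proof of Lemma~\ref{l:exchange}}\label{s:exchange}

We show by induction on $j\ge0$ that, whenever $m-l\le2^j$, the left side of~\eqref{e:exchange} is at most
\begin{equation}\label{e:induction}
  C_0(2\sqrt A)^j\sum_{k=l}^{m-1}e_k .
\end{equation}
This gives the lemma with $\gamma=\log_2(2\sqrt A)$.

\smallskip
\textbf{Step 1: Neighboring levels.} Let $m=l+1$. We change the entries at $(l,m)$ in three moves,
\[
  (Y_l,X_m)\to(Y_m,X_m)\to(X_m,Y_m)\to(X_l,Y_m),
\]
and bound the mean square change of $f$ in each. In the first move only the entry at $l$ changes. The other entries are independent of $Y$, and by~\eqref{e:law} their joint law is at most $A\bigotimes_{i\ne l}\pi_i$. By~\eqref{e:increment}, \eqref{e:Gscales}, and either~\eqref{e:thetaE} with $k=K=l$ or~\eqref{e:top}, every $\phi$ satisfies
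\begin{equation}\label{e:onestep}
  \E|\phi(Y_l)-\phi(Y_{l+1})|^2\le C\Theta_l(\phi)\le C\cE_l(\phi).
\end{equation}
So the first move contributes at most $C\cM_l(f)$. The third is the same with $X$ and $Y$ interchanged. The second move is the swap $\sigma_l$. By~\eqref{e:law} and~\eqref{e:Gscales}, the density of $(Y_m,X_m)$ at $(a,b)$ is at most
\[
  A^2\pi_m(a)\pi_m(b)\le C\min\{\pi_l(a)\pi_m(b),\ \pi_l(b)\pi_m(a)\},
\]
so this move contributes at most $C\cS_l(f)$. This proves~\eqref{e:induction} for $j=0$, with a suitable $C_0$.

\smallskip
\textbf{Step 2: Bisection.} Let $j\ge1$ and $2^{j-1}<m-l\le2^j$, and put $s=l+2^{j-1}$. Let $W$ be a heating path from level $s$, independent of $X,Y,\xi$. Since $W_s\sim\pi_s$, we may use $W_s$ as the entry at $s$. Following~\cite{LS23}, we change the entries at $(l,s,m)$ in three moves,
\[
  (Y_l,W_s,X_m)\to(W_l,Y_s,X_m)\to(W_l,X_s,Y_m)\to(X_l,W_s,Y_m).
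\]
Each move is an exchange of the type in the lemma. The first and third are between the levels $l$ and $s$, and the second is between $s$ and $m$. The displayed entry that does not take part is $X_m$, $W_l$ and $Y_m$, respectively. It is independent of $\xi$ and of the two exchanged paths, and by~\eqref{e:law} its law is at most $A$ times the Gibbs measure of its level. The induction hypothesis therefore applies to each move, with an extra factor $\sqrt A$. The sum of the three norms is at most
\[
  \sqrt A\,C_0(2\sqrt A)^{j-1}\Bigl(2\sum_{k=l}^{s-1}e_k+\sum_{k=s}^{m-1}e_k\Bigr),
\]
which is bounded by~\eqref{e:induction}. \qed

\section{Test functions and conclusion (Proof of Theorems~\ref{t:harmonic} and~\ref{t:optimal})}\label{s:conclusion}

The lower bounds are now immediate. By~\eqref{e:martingale} and Lemmas~\ref{l:H} and~\ref{l:G},
\[
  \var_\mu(f)\le CN\rho(N+1)\,\cD(f)\ \text{ under (H)},\qquad
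  \var_\mu(f)\le CN^2\,\cD(f)\ \text{ under (G)}.
\]
With~\eqref{e:gapD}, this proves the lower bound in Theorem~\ref{t:harmonic} and part (1) of Theorem~\ref{t:optimal}.

For the upper bounds we use functions $f(x)=\sum_{k=0}^Nu_k\phi(x_k)$ with $u_k\in\R$. They satisfy
\begin{equation}\label{e:test}
\begin{gathered}
  \var_\mu(f)=\sum_ku_k^2\var_{\pi_k}(\phi),\qquad \cM_k(f)=u_k^2\cE_k(\phi),\\
  \cS_k(f)=(u_{k+1}-u_k)^2\,b_k(\phi),
\end{gathered}
\end{equation}
where
\[
  b_k(\phi)=\frac12\iint|\phi(x)-\phi(y)|^2\min\{\pi_k(x)\pi_{k+1}(y),\pi_k(y)\pi_{k+1}(x)\}\,dx\,dy .
\]

\subsection{The upper bound in Theorem~\ref{t:harmonic}}

Since $\gap(\Ppt)\le1$, we may assume $N\ge100$. Let $\phi=\max\{0,1-v/s\}$ with $s=ar_N$, where $a\in(0,1]$ is a constant. Covering $\T^d$ by unit balls and using~\eqref{e:volume} and~\eqref{e:flat}, we have
\[
  \pi_k(\phi\ne0)\le C(s/r_k)^\kappa,\qquad \pi_k(\phi\ge1/2)\ge c(s/r_k)^\kappa .
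\]
Fix $a$ so small that $\pi_k(\phi\ne0)\le1/2$ for all $k$. Then $\var_{\pi_k}(\phi)\ge c$ for $k\ge N/2$. The function $\phi$ takes values in $[0,1]$ and is $(1/s)$-Lipschitz. So~\eqref{e:scales} gives, for $k\ge1$,
\begin{align*}
  \cE_k(\phi)&\le(h_k/s)^2\pi_k(\phi\ne0)\le CNk^{-4}(k/N)^{\kappa/2},\\
  b_k(\phi)&\le\pi_k(\phi\ne0)+\pi_{k+1}(\phi\ne0)\le C(k/N)^{\kappa/2}.
\end{align*}
Suppose that $u_k=0$ for $k\le\sqrt N$ and $u_k=1$ for $k\ge N/2$. Then $\var_\mu(f)\ge cN$. By~\eqref{e:gapD} and~\eqref{e:test}, $\gap(\Ppt)\le CN^{-2}(\Sigma_1+\Sigma_2)$, where
\[
  \Sigma_1=\sum_{k=1}^{N-1}(k/N)^{\kappa/2}(u_{k+1}-u_k)^2,\qquad
  \Sigma_2=N^{1-\kappa/2}\sum_{k=1}^Nk^{\kappa/2-4}u_k^2 .
\]
Let $\chi(t)=\min\{1,\max\{0,t\}\}$, and choose $u_k$ for $k\ge1$ as follows.
\begin{itemize}
\item If $\kappa<2$, let $u_k=\chi(4k/N-1)$. Then $\Sigma_1\le C/N$ and $\Sigma_2\le C/N^2$.
\item If $\kappa=2$, let $u_k=\chi\bigl(\log(k/\sqrt N)/\log(\sqrt N/2)\bigr)$. Since $|u_{k+1}-u_k|\le C/(k\log N)$, we have $\Sigma_1\le C/(N\log N)$. Also
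\[
  \Sigma_2\le\frac{C}{\log^2N}\sum_{k>\sqrt N}k^{-3}\log^2(k/\sqrt N)\le\frac C{N\log^2N}.
\]
\item If $\kappa>2$, let $u_k=\chi(k/\sqrt N-1)$. Then $\Sigma_1\le CN^{-(\kappa+2)/4}$. The sum $\Sigma_2$ is at most $CN^{-(\kappa+2)/4}$ if $\kappa<6$, at most $CN^{-2}\log N$ if $\kappa=6$, and at most $CN^{-2}$ if $\kappa>6$.
\end{itemize}
In all cases $\Sigma_1+\Sigma_2\le C/\rho(N+1)$, and Theorem~\ref{t:harmonic} follows. \qed

\subsection{The upper bound in Theorem~\ref{t:optimal}}\label{s:converse}

Here the tuning is arbitrary and the constants depend only on $U$. At cold levels the Metropolis walk is slow for every step size, so a replica has to reach the hot levels by swaps. With many levels this trip is long, and with few levels the swaps are rarely accepted.

Let $\phi\colon\T^d\to\R^{2d}$ have as components the sines and cosines of $2\pi$ times the coordinates, so that $|\phi(x)-\phi(y)|\asymp|x-y|$. By summing over components, the inequality $\gap(\Ppt)\var_\mu(f)\le C\cD(f)/N$ and the identities~\eqref{e:test} extend to vector-valued functions.

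\smallskip
\textbf{Step 1: Estimates for $\phi$.} Put $\alpha=2\kappa/(d+2)$ and $q_k=(r_k/r_{k+1})^\kappa$. We claim that
\begin{equation}\label{e:three}
  \var_{\pi_k}(\phi)\ge c,\qquad \cE_k(\phi)\le Cr_k^\alpha,\qquad b_k(\phi)\le C/q_k .
\end{equation}
If $\kappa<d$, then by~\eqref{e:ball} there is a fixed $r>0$ with $\pi_k(B(x,r))\le1/2$ for all $x$. If $\kappa=d$, take two distinct zeros $m_1,m_2$ of $v$ and put $r=|m_1-m_2|/3$. Since $v\le r_k$ on $B(m_j,r_k)$, \eqref{e:flat} gives $\pi_k(B(m_j,r))\ge cr_k^{-d}\min\{r,r_k\}^d\ge c$. In both cases two independent samples from $\pi_k$ are at distance at least $r$ with probability at least $c$. This proves the first bound.

Clearly $\cE_k(\phi)\le Ch_k^2$. The proposal also has density at most $C(1+h_k^{-d})$ on $\T^d$. Bounding the minimum in~\eqref{e:Ek} by the geometric mean, we get
\[
  \cE_k(\phi)\le C(1+h_k^{-d})\Bigl(\int\sqrt{\pi_k}\,dx\Bigr)^2
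  =C(1+h_k^{-d})\frac{Z_{2\epsilon_k}^2}{Z_k}\le C(1+h_k^{-d})r_k^\kappa .
\]
The second bound in~\eqref{e:three} follows by using the first estimate if $h_k\le r_k^{\alpha/2}$, and this one otherwise. In the same way,
\[
  b_k(\phi)\le C\Bigl(\int\sqrt{\pi_k\pi_{k+1}}\,dx\Bigr)^2\le C\frac{Z_{2\epsilon_{k+1}}^2}{Z_kZ_{k+1}}\le\frac C{q_k}.
\]

\smallskip
\textbf{Step 2: Choice of the coefficients.} Let $t_k=\log(1/r_k)$ and $\tau=t_N$, so that $\tau\ge\frac12\log(2+1/\ue)$. Let $l$ be the first index with $t_l\ge\tau/2$. If $u\ne0$ and $u_k=0$ for $k<l$, then~\eqref{e:test} and~\eqref{e:three} give
\begin{equation}\label{e:hardy}
  \gap(\Ppt)\le\frac CN\cdot\frac{\sum_k(u_{k+1}-u_k)^2/q_k}{\sum_ku_k^2}+Ce^{-\alpha\tau/2}.
\end{equation}
The last term is at most $C\tau^{-3}$. If $l=0$, we take $u\equiv1$ and are done. Otherwise put
\[
  \Gamma_m=\sum_{k=l-1}^{m-1}q_k\quad(l\le m\le N),\qquad \Gamma=\max_{l\le m\le N}(N+1-m)\Gamma_m .
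\]
Take a maximizing $m$, and let $u_k=\Gamma_{\min\{k,m\}}/\Gamma_m$ for $k\ge l$. The numerator in~\eqref{e:hardy} is then $1/\Gamma_m$, and the denominator is at least $N+1-m$. Therefore
\begin{equation}\label{e:Gamma}
  \gap(\Ppt)\le\frac C{N\Gamma}+\frac C{\tau^3}.
\end{equation}

\smallskip
\textbf{Step 3: A lower bound on $N\Gamma$.} Split $\{l-1,\dots,N-1\}$ into the blocks $I_j$ on which $2^j\le N-k<2^{j+1}$, where $1\le 2^j\le N$. Each $I_j$ has at most $2^j$ elements. If $I_j$ is not empty, then $m=1+\max I_j$ satisfies $N+1-m\ge2^j$, so $\sum_{k\in I_j}q_k\le\Gamma_m\le2^{-j}\Gamma$. Moreover, $t_{k+1}-t_k=\kappa^{-1}\log q_k\le Cq_k^{1/3}$. By H\"older's inequality,
\[
  \frac\tau2\le t_N-t_{l-1}\le C\sum_j\sum_{k\in I_j}q_k^{1/3}
  \le C\sum_j2^{2j/3}(2^{-j}\Gamma)^{1/3}\le C(N\Gamma)^{1/3}.
\]
Thus $N\Gamma\ge c\tau^3$, and~\eqref{e:Gamma} proves part (2) of Theorem~\ref{t:optimal}. \qed

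\subsection{Proof of Corollary~\ref{c:st}}

Let $p_k\propto a_kZ_k$ be the probability of level $k$. For a function $g$ of $(x,k)$, write $g_k=g(\cdot,k)$ and $\bar g=Gg$. The latter depends on $x$ only, and
\[
  \cE_{R'}(g)=\sum_kp_k\cE_k(g_k),\qquad
  \cE_{S'}(g)=\frac12\sum_kp_k\|g_k-\bar g\|^2_{L^2(\pi_k)} .
\]
By Lemma~\ref{l:SRS}, it suffices to bound $\var(g)$ in terms of $\cE'=\cE_{R'}(g)+\cE_{S'}(g)$.

If $a_k=1$, then $p_k\pi_k\le p_0\pi_0$, because $U\ge0$. So the marginal law of $x$ is at most $(N+1)p_0\pi_0$. Using~\eqref{e:top}, we obtain
\begin{align*}
  \var(g)&=2\cE_{S'}(g)+\var(\bar g)\\
  &\le2\cE'+2(N+1)p_0\bigl(\|\bar g-g_0\|^2_{L^2(\pi_0)}+\var_{\pi_0}(g_0)\bigr)\le CN\cE' .
\end{align*}

If $a_k=1/Z_k$, then $p_k=1/(N+1)$. Define $s_k$ and $\cQ_N$ by~\eqref{e:Q}. Under either tuning $\pi_{k+1}\le C\pi_k$, so
\[
  s_k(g)\le2\|g_{k+1}-\bar g\|^2_{L^2(\pi_{k+1})}+C\|g_k-\bar g\|^2_{L^2(\pi_k)},
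\]
and hence $\cQ_N(g)\le CN\cE'$. On the other hand, $\var(g)\le\max_n\|g_n-\pi_0(g_0)\|^2_{L^2(\pi_n)}$. Under (H) this maximum is at most $C\rho(N+1)\cQ_N(g)$, by Lemma~\ref{l:single}. Under (G), \eqref{e:law} and~\eqref{e:onestep} show that a heating path from level $n\ge1$ satisfies
\[
  \|g_{k+1}(X_{k+1})-g_k(X_k)\|_2\le C\bigl(s_k(g)+\cE_k(g_k)\bigr)^{1/2},\qquad k<n.
\]
We sum over $k$ and condition on $X_n$, and use~\eqref{e:top} for $n=0$. The maximum is then at most $CN\cQ_N(g)$, which completes the proof. \qed

\appendix

\section{Elementary estimates (Proof of Lemmas~\ref{l:SRS} and~\ref{l:gibbs})}\label{s:appendix}

\begin{proof}[Proof of Lemma~\ref{l:SRS}]
We have $\cE_{SRS}(f)=\langle f,(I-S^2)f\rangle+\cE_R(Sf)$. Since $0\le S\le I$, the first term lies between $\cE_S(f)$ and $2\cE_S(f)$. Since $0\le R\le I$ as well,
\[
  \bigl|\cE_R(Sf)^{1/2}-\cE_R(f)^{1/2}\bigr|\le\|f-Sf\|\le\cE_S(f)^{1/2}.
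\]
Thus $\cE_R(f)+\cE_S(f)\le2\cE_R(Sf)+3\cE_S(f)\le3\cE_{SRS}(f)$, and $\cE_{SRS}(f)\le4\cE_S(f)+2\cE_R(f)$. The kernels of Definition~\ref{d:pt} are lazy and reversible with respect to $\mu$, hence nonnegative definite. They satisfy $\cE_R=\frac1{2(N+1)}\sum_k\cM_k$ and $\cE_S=\frac1{2N}\sum_k\cS_k$, which gives~\eqref{e:gapD}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gibbs}]
Since $1/\epsilon=1/(4r_\epsilon^2)-1$ and $0\le U\le Ld$, \eqref{e:Uv} gives
\[
  \exp\Bigl(-\frac{Lv^2}{4r_\epsilon^2}\Bigr)\le e^{-U/\epsilon}\le C\exp\Bigl(-\frac{v^2}{4Lr_\epsilon^2}\Bigr).
\]
Integrating the lower bound over $\{v<r_\epsilon\}$ shows that $Z_\epsilon\ge cr_\epsilon^\kappa$. With $C$ in place of $L$, the upper bound in~\eqref{e:volume} also holds for $s>r$, because $|B(x,r)|\le Cr^d$. Hence, for $r\le1$,
\[
  \int_{B(x,r)}e^{-U/\epsilon}\,dy\le C\sum_{j\ge0}e^{-j^2/(4L)}\,|\{v<(j+1)r_\epsilon\}\cap B(x,r)|\le Cr_\epsilon^\kappa r^{d-\kappa}.
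\]
This gives~\eqref{e:ball}, and covering $\T^d$ by unit balls gives $Z_\epsilon\le Cr_\epsilon^\kappa$. The bounds~\eqref{e:flat} follow. Finally, with $t=(r_{\epsilon'}/r_\epsilon)^2\ge1$,
\[
  \frac{\pi_\epsilon}{\pi_{\epsilon'}}=\frac{Z_{\epsilon'}}{Z_\epsilon}\exp\Bigl(-\frac{(t-1)U}{4r_{\epsilon'}^2}\Bigr).
\]
This is at most $Ct^{\kappa/2}$ everywhere. On $\{v\ge r_{\epsilon'}\}$ it is at most $Ct^{\kappa/2}e^{-(t-1)/(4L)}\le C$. This proves~\eqref{e:heat}.
\end{proof}

\end{document}
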